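\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\eps}{\varepsilon}

\title[Non-universality in critical FPP]{Non-universal tails of geodesic length in 2D critical first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

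\begin{document}

\begin{abstract}
We study geodesics between two fixed vertices of the square lattice, when the edge-weights are i.i.d.\ and vanish with probability $\frac12$. Bates, Harper, Shen and Sorensen asked whether geodesic length in this model depends on the weight distribution $F$. We show that its tail exponent does. For every power law $F(t)=\frac12+t^a$, some moment of the length is infinite although it is finite for Bernoulli weights. If $a$ is small, the expected length is infinite between any two distinct vertices, even though the weights are bounded. We also consider the probability that the geodesic between two neighbors travels to distance $n$. For Bernoulli weights it is comparable to the 4-arm probability $\pi_4(n)$. For every power law it exceeds $\pi_4(n)$ by a power of $n$, and this power tends to $0$ as $a\to\infty$. Thus the power laws exhibit infinitely many polynomially different rates of decay.
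\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The model of critical first-passage percolation (FPP)}
Give the edges of $\Z^2$ independent weights $t_e$ with common distribution function $F$. Throughout the paper $F$ is \emph{critical}:
\begin{equation}\label{critical}
F(0^-)=0\qquad\text{and}\qquad F(0)=\tfrac12 .
\end{equation}
Edges of weight zero are \emph{open} and the others are \emph{closed}, so the open edges form critical bond percolation. The passage time of a self-avoiding path $\gamma$ is $T(\gamma)=\sum_{e\in\gamma}t_e$. A \emph{geodesic} from $x$ to $y$ is a path that minimizes $T$, and the minimum is denoted by $T(x,y)$. Geodesics exist almost surely \cite{WR}. Let $\NN_{x,y}$ be the least number of edges in a geodesic from $x$ to $y$. Damron and Tang proved that this length is superlinear.

\begin{known}[\cite{DT}]\label{thmDT}
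There are $\beta>1$ and $C,c>0$ such that $\P(\NN_{x,y}\le\|x-y\|_1^\beta)\le C\exp(-\|x-y\|_1^c)$ for all $x\ne y$.
\end{known}

Upper bounds were obtained by Bates, Harper, Shen and Sorensen \cite{BHSS}. For \emph{Bernoulli weights}, which equal $0$ or $1$, they bounded the tail of $\NN_{x,y}$. For geodesics from a point to the boundary of a box, they treated two opposite classes of distributions and arrived at the same bound for both. They asked whether the growth of geodesic length depends on $F$ at all. They also recalled a question from \cite{DHS16}: is the expected length between two neighbors finite in the Bernoulli case?

This paper shows that when the endpoints are fixed, $F$ matters at the level of exponents. Let $u=(0,0)$, $v=(1,0)$ and $B_n=[-n,n]^2$. We study
\[
\NN=\NN_{u,v}\qquad\text{and}\qquad \RR=\min\{n\ge1:\text{some geodesic from $u$ to $v$ lies in $B_n$}\},
\]
together with the critical moment
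\[
\alpha(F)=\sup\{q\ge0:\E_F[\NN^q]<\infty\}.
\]
The benchmark is the Bernoulli case, which is governed by the alternating 4-arm probability $\pi_4(n)$ of critical percolation.

\begin{known}[{\cite[Sec.~4]{DHS16}}]\label{thmDHS}
There are $C,c>0$ such that $c\pi_4(n)\le\P_{\Ber}(\RR>n)\le C\pi_4(n)$ for all $n\ge1$.
\end{known}

Since $\RR\le\NN\le C\RR^2$, it follows that $0<\alpha(\Ber)<\infty$. On the triangular lattice, $\pi_4(n)=n^{-5/4+o(1)}$ \cite{SW}. We will only use that $cn^{-2+\eta}\le\pi_4(n)\le Cn^{-1-\eta}$ for some $\eta>0$.

\subsection{Main results for geodesic length}
Our hypotheses concern the function
\[
w(s)=F^{-1}(\tfrac12+s)=\inf\{t:F(t)\ge\tfrac12+s\},\qquad 0<s<\tfrac12,
\]
which is positive and nondecreasing. We call $F$ a \emph{power law of index $a>0$} if $F(t)=\frac12+\kappa t^a$ for some $\kappa>0$ and all small $t\ge0$. In that case $w(s)=(s/\kappa)^{1/a}$ for small $s$. Every power law satisfies the following condition:
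\begin{equation}\label{decay}
\text{there is $K>1$ such that $w(s/K)\le w(s)/3$ for all small $s>0$.}
\end{equation}
So does, for example, the law with an atom of mass $\frac12$ at zero and an exponential positive part.

\begin{theorem}[Heavier tails than for Bernoulli weights]\label{thm1}
Assume \eqref{critical} and \eqref{decay}. There are $c,\delta>0$ such that for all large $n$,
\begin{align}
\P_F(\NN>cn)&\ge cn^\delta\,\P_{\Ber}(\NN>n),\label{main_len}\\
\P_F(\RR>n)&\ge cn^\delta\,\pi_4(n).\label{main_rad}
\end{align}
In particular, $\alpha(F)\le\alpha(\Ber)-\delta$.
\end{theorem}

When the index is small, the effect is strong enough to make the mean infinite.

\begin{theorem}[Infinite expected length]\label{thm2}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $\eps>0$ there is $a_0>0$ with the following property. If $F$ is a power law of index $a\le a_0$, then $\P_F(\RR>n)\ge cn^{-1-\eps}$ for some $c>0$ and all $n\ge1$.
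\item There are $a_1>0$ and $q<1$ with the following property. If $F$ is a power law of index $a\le a_1$, then
\[
\E_F[\NN_{x,y}^{\,q}]=\infty\qquad\text{for all $x\ne y$.}
\]
\end{enumerate}
\end{theorem}

\subsection{Main results for geodesic radius}
In the other direction, the gain in \eqref{main_rad} is small if $w$ vanishes slowly.

\begin{theorem}[Slowly vanishing weights]\label{thm3}
For every $\eps>0$ there is $b>0$ with the following property. If \eqref{critical} holds and $w(s)\ge s^b$ for all small $s$, then there are $C,c>0$ such that
\[
c\pi_4(n)\le\P_F(\RR>n)\le Cn^\eps\pi_4(n)\qquad\text{for all $n\ge1$.}
\]
\end{theorem}

This applies to every power law of index greater than $1/b$. Applying Theorems~\ref{thm1} and \ref{thm3} alternately, with $\eps$ equal to half of the preceding $\delta$, gives the next statement.

\begin{corollary}[Infinitely many rates of decay]\label{cor}
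There are power laws $F_1,F_2,\dots$ and constants $C_j,\delta_j>0$ such that
\[
\P_{F_{j+1}}(\RR>n)\le C_j\,n^{-\delta_j}\,\P_{F_j}(\RR>n)\qquad\text{for all $j,n\ge1$.}
\]
\end{corollary}

\begin{remark}[Discussion of assumptions]
Let $p_n$ be as in Section~\ref{sec:terms}. The two classes considered in \cite{BHSS} are defined by requiring, for some integer $k\ge2$, that
\[
\limsup_{n\to\infty}\frac{F^{-1}(p_{k^{n+1}})}{F^{-1}(p_{k^n})}<1
\qquad\text{or}\qquad
\liminf_{n\to\infty}\frac{F^{-1}(p_{k^{2n}})}{F^{-1}(p_{k^n})}>0 .
\]
By \eqref{ratio} below, the first condition is equivalent to \eqref{decay}. The second implies $w(s)\ge(\log\frac1s)^{-C}$ for small $s$, so Theorem~\ref{thm3} applies for every $\eps$. The tail of $\RR$ therefore separates the two classes: it is $n^{o(1)}\pi_4(n)$ throughout the second class, and polynomially larger throughout the first.
\end{remark}

\subsection{Four-arm heuristic and organization of the paper}
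Suppose that $u$ and $v$ are joined by open paths, all of them long. At distance about $r$ from $u$, these paths share about $r^2\pi_4(r)$ pivotal edges. Close one such edge and give it a very small weight. If this weight is below the cost of every detour, the geodesics do not change. Kesten's scaling relation says that the probability of so small a weight is of order $1/(r^2\pi_4(r))$. Each scale should therefore multiply the probability of a long geodesic by a constant greater than $1$.

The obstruction is that weights inserted at different scales add up, and a single detour near $u$ avoids all of them. Under \eqref{decay} the inserted weights form a geometric series, and the obstruction disappears. If $w$ vanishes slowly, insertions are possible at only a small fraction of the scales. If $w$ vanishes very quickly, sums are close to maxima, and geodesics resemble paths in the minimal spanning tree. In any spanning tree of the lattice, many pairs of neighbors are far apart.

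Section~\ref{sec:prelim} lists the percolation estimates we use and gives a criterion for recognizing geodesics. Sections~\ref{sec:one}, \ref{sec:two} and \ref{sec:three} prove Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3}. They can be read in any order.

\subsection{Related literature and methodology}
The dependence of the passage \emph{time} on $F$ is well understood; see \cite{DLW,DHL}. For Bernoulli weights, $\NN$ equals the chemical distance between $u$ and $v$ when that distance is finite, and equals $1$ otherwise. Its second moment is infinite \cite{DHS16}. On the triangular lattice, \DJ ankovi\'c, Markering, Miller and Yuan \cite{DMMY} recently proved that the chemical distance has a scaling limit and a growth exponent. We do not need any such information, because \eqref{main_len} is proved by a modification that preserves the set of geodesics.

The closest antecedents concern invasion percolation. Damron, Sapozhnikov and V\'agv\"olgyi \cite{DSV} compared invasion with critical percolation using near-critical pivotal edges. Damron, Hanson and Sosoe \cite{DHS18} showed that certain arm probabilities in the two models differ by a power. Our insertion of one such edge per scale is in the spirit of those papers. The additional issues here are that weights add, and that the insertion must work conditionally on a rare event involving the length.

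The link between strong disorder and minimal spanning trees goes back at least to \cite{CMB}. It is only approximate for a fixed $F$; compare \cite{DH}. Counting neighbors on opposite sides of a dual path is a familiar way to show that spanning trees distort distances \cite{AKPW}. The renormalization in Section~\ref{sec:many} is of a standard type, as in fractal percolation \cite{CCD}.

\subsection{Open problems}
Our results concern tails and moments. They do not determine the typical length of a geodesic between distant points, and they do not decide whether $\E_{\Ber}[\NN]$ is finite. They suggest the following further questions.
\begin{enumerate}
\item Is the tail exponent of $\RR$ a continuous and strictly increasing function of the index $a$?
\item Does $\alpha(F)$ tend to $\alpha(\Ber)$ as $a\to\infty$? This would extend Corollary~\ref{cor} from the radius to the length.
\item Is the expected length infinite when $a=1$?
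\end{enumerate}

\section{Preliminaries: labels, arms and thresholds}\label{sec:prelim}

\subsection{Terminology and near-critical estimates}\label{sec:terms}
Let $(U_e)$ be independent and uniform on $(0,1)$. The \emph{label} of $e$ is $S_e=\max\{U_e-\frac12,0\}$. We realize the weights as $t_e=w(S_e)$, with $w(0)=0$. An edge is \emph{$s$-open} if $S_e\le s$, and \emph{$s$-closed} otherwise. The dual edge $e^\star$ has the same label as $e$.

Distances are measured in the $\ell^\infty$ norm, and $B_n(x)=x+B_n$. Radii are rounded to integers when necessary. The constants $C,c>0$ may change from line to line.

Let $\mathsf A^s(r,R)$ be the event that $B_R\setminus B_r$ is crossed by two $s$-open paths and two closed dual paths, all disjoint and in alternating order. Put $\pi_4(r,R)=\P(\mathsf A^0(r,R))$ and $\pi_4(R)=\pi_4(1,R)$, with $\pi_4(r,R)=1$ if $R\le r$. An edge $e$ has \emph{$s$-arms to distance $R$} if $\mathsf A^s(1,R)$ occurs after translating the left or lower endpoint of $e$ to the origin. This event does not involve $S_e$. For $s=0$ we simply say \emph{arms}.

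Let $L(p)$ be the finite-size correlation length: the least $n$ for which $B_n$ has a left-right crossing with probability at least $1-\eps_\star$ at density $p$, where $\eps_\star$ is a small fixed constant. Set
\[
p_n=\inf\{p>\tfrac12:L(p)\le n\}\qquad\text{and}\qquad s_n=p_n-\tfrac12 .
\]
Then $cn\le L(p_n)\le n$ \cite{Jarai}. We use the following known estimates.

\begin{proposition}\label{facts}
There are absolute constants $C,c,\eta>0$ such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{f:qm} \textup{\cite{Kesten,Nolin,BN}} For $1\le r\le r'\le R$, we have $\pi_4(r,R)\asymp\pi_4(r,r')\pi_4(r',R)$ and
\[
c(r/R)^{2-\eta}\le\pi_4(r,R)\le C(r/R)^{1+\eta}.
\]
\item\label{f:kesten} \textup{\cite{Kesten}, \cite[Prop.~34]{Nolin}} For all $n$, we have $c\le s_nn^2\pi_4(n)\le C$.
\item\label{f:mixed} \textup{\cite[Lem.~6.3]{DSV}, \cite[Sec.~1.2]{DT}} For $1\le r\le R\le n$, we have $\P(\mathsf A^{s_n}(r,R))\le C\pi_4(r,R)$.
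\item\label{f:exp} \textup{\cite{Kesten,Jarai}} The rectangle $[-4m,4m]\times[-m,m]$ has an $s_n$-open left-right crossing with probability at least $1-Ce^{-cm/n}$.
\item\label{f:rect} \textup{\cite[Sec.~2.1]{DT}} Let $\mathsf T$ be the least passage time of a left-right crossing of $[-3m,3m]\times[-m,m]$. For $n\le m$ and $\lambda\ge0$,
\[
\P\big(\mathsf T\ge\lambda(m/n)^2w(s_n)\big)\le Ce^{-c\lambda}+Ce^{-cm/n}.
\]
\end{enumerate}
\end{proposition}

In \ref{f:mixed}, the lemma from \cite{DSV} gives the case $r=1$. The general case follows from quasi-multiplicativity of the events $\mathsf A^{s}$, as stated in \cite{DT}. The constants in \ref{f:rect} do not depend on $F$, because the proof in \cite{DT} bounds $\mathsf T/w(s_n)$ by a function of the labels alone. From \ref{f:qm} and \ref{f:kesten} we obtain, for $r\le R$,
\begin{equation}\label{ratio}
c(r/R)^{1-\eta}\le s_R/s_r\le C(r/R)^{\eta}
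\qquad\text{and}\qquad
\sum_{d=1}^Rd\,\pi_4(d)\le CR^2\pi_4(R).
\end{equation}

We also use the Russo--Seymour--Welsh (RSW) theorem and Kesten's gluing method \cite{Kesten}, \cite[Sec.~4]{Nolin}. The latter says that requiring the four arms to be well separated, with prescribed landing intervals, changes their probability by at most a constant factor. By RSW and the generalized FKG inequality, such arms can then be extended through finitely many corridors of bounded aspect ratio, again at constant cost.

\subsection{Recognizing the geodesics}
Fix two distinct vertices $x,y$ and a finite edge set $D$.

\begin{definition}
A \emph{$D$-path} is a path from $x$ to $y$ whose edges outside $D$ are open. The \emph{threshold} of $i\in D$ is
\[
c_i(D)=\inf\{s\ge0:\text{some path from $x$ to $y$ avoids $i$ and is $s$-open outside $D$}\}.
\]
\end{definition}

The $D$-paths and the thresholds depend only on the labels outside $D$.

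\begin{lemma}\label{certificate}
Suppose a $D$-path exists, and suppose the numbers $b_i\in(0,c_i(D)]$ satisfy
\begin{equation}\label{cert}
\sum_{j\in D:\ b_j\le b_i}t_j<w(b_i)\qquad\text{for every $i\in D$.}
\end{equation}
Then the geodesics from $x$ to $y$ are exactly the $D$-paths, and each of them contains $D$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a path from $x$ to $y$. Let $s$ be the largest label on $\gamma\setminus D$, with $s=0$ if this set is empty. By the definition of the thresholds, $\gamma$ contains every $i\in D$ with $b_i>s$.

If $s=0$, then $\gamma$ is a $D$-path containing $D$, and $T(\gamma)=\sum_{i\in D}t_i$. Now suppose $s>0$. Then $\sum_{j:\,b_j\le s}t_j<w(s)$. This is clear if the sum is empty, and otherwise it follows from \eqref{cert} for the largest $b_i\le s$. Hence
\[
T(\gamma)\ge w(s)+\sum_{i:\,b_i>s}t_i>\sum_{i\in D}t_i .\qedhere
\]
\end{proof}

\section{Proofs for polynomially vanishing weights}\label{sec:one}
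This section proves Theorem~\ref{thm1}. To treat its two inequalities together, let $\mathsf E_n$ denote either of the following events:
\begin{itemize}
\item (radius) $u$ and $v$ are joined by an open path, but every such path leaves $B_n$;
\item (length) $u$ and $v$ are joined by an open path, but every such path has more than $n$ edges.
\end{itemize}
For Bernoulli weights, the edge $e_0=\{u,v\}$ is a geodesic whenever there is no open connection. Thus $\P(\mathsf E_n)$ equals $\P_\Ber(\RR>n)$ in the first case and $\P_\Ber(\NN>n)$ in the second. In both cases $\P(\mathsf E_n)\ge cn^{-2}$, by Theorem~\ref{thmDHS}.

\subsection{Separating the small scales from the rare event}
We first replace $\mathsf E_n$ by an event whose structure near the origin is explicit. Let $Q_r$ be the set of horizontal edges in $B_{r/10}((-r,0))$. For $i\in Q_r$, let $\mathsf Z_i$ be the event that some dual circuit in $B_{3r}$ contains $i^\star$ and $e_0^\star$, and is closed apart from $i^\star$.

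\begin{lemma}\label{regular}
There are absolute constants $C,c>0$ such that for every large $n$, one can find an integer $\rho\in[n^{1/8},n^{1/4}]$ and events $\mathsf O$ and $\mathsf F$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Both events depend only on which edges are open, and $\mathsf O$ does not depend on the edges of $B_\rho$.
\item $\mathsf F\subseteq\mathsf E_{cn}\cap\mathsf A^0(1,\rho)\cap\mathsf O$.
\item With $\mu=\pi_4(\rho)\P(\mathsf O)$, we have $\P(\mathsf E_n)\le C\mu$.
\item $\P(\mathsf F\cap\mathsf Z_i)\ge c\pi_4(r)\mu$ whenever $C\le r\le\rho/100$ and $i\in Q_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: Choice of $\rho$.}
Let $\mathsf O_\rho$ be the event that $\mathsf E_n$ can be made to occur by changing edges of $B_\rho$. It increases with $\rho$, contains $\mathsf E_n$, and is independent of the edges of $B_\rho$. Some power of two $\rho\in[n^{1/8},n^{1/4}]$ satisfies
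\begin{equation}\label{doubling}
\P(\mathsf O_{2\rho})\le2^{20}\P(\mathsf O_\rho).
\end{equation}
Otherwise these probabilities would grow from $cn^{-2}$ by a factor of order $n^{20/8}$, which is impossible. Fix such a $\rho$.

The box $B_{2\rho}$ has fewer than $n/2$ edges. So on $\mathsf E_n$, the vertices $u$ and $v$ are not connected within $B_{2\rho}$, and $\mathsf A^0(1,2\rho)$ occurs. By independence,
\begin{equation}\label{split}
\P(\mathsf E_n)\le\pi_4(\rho)\P(\mathsf O_\rho).
\end{equation}

\textbf{Step 2: Faces.}
We use the construction of faces from \cite{GPS}; see also \cite[Sec.~2]{DGLZ}. In $B_{2\rho}\setminus B_\rho$, explore every interface between open and closed dual clusters that starts on the outer boundary, until it returns there or reaches $\partial B_\rho$. Suppose that $2J\ge4$ interfaces reach $\partial B_\rho$, as happens on $\mathsf O_\rho$. Then the unexplored region $\Omega$ containing $B_\rho$ is bounded by $J$ open paths and $J$ closed dual paths, in alternating order. These paths are the \emph{faces}. Each joins two consecutive endpoints of the interfaces. Given $\Omega$ and the configuration outside it, the edges of $\Omega$ are independent and open with probability $\frac12$.

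Call the faces \emph{separated} if their endpoints are at mutual distance at least $\tau\rho$. Two closer endpoints force three alternating arms in the exterior of $B_\rho$. The half-plane 3-arm exponent is $2$ \cite[Thm.~24]{Nolin}. So the probability that this happens farther than $\tau^{1/4}\rho$ from the corners is at most $C\tau^{-1}(\tau^{3/4})^2$. The corners contribute at most $C\tau^c$, by RSW.

Fix $\tau$ so that the total is at most $2^{-21}$. Since $\mathsf O_{2\rho}$ is independent of the exploration, \eqref{doubling} gives
\begin{equation}\label{half}
\P(\mathsf O_\rho,\text{ the faces are separated})\ge\tfrac12\P(\mathsf O_\rho).
\end{equation}
Separated faces satisfy $J\le J_0$ for an absolute constant $J_0$.

\textbf{Step 3: Definition of the events.}
Let $G$ be the graph of open edges outside $\Omega$, with each open face contracted to a vertex. Call two distinct open faces \emph{remote} if they are connected in $G$, but only by paths that leave $B_n$ (radius case) or have more than $n/(2J_0)$ edges (length case). Let $\mathsf O$ be the event that the faces exist, are separated, and include a remote pair.

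We claim that the event in \eqref{half} implies $\mathsf O$. Change the edges of $B_\rho$ so that $\mathsf E_n$ occurs; this affects neither the faces nor $G$. Then $u$ is linked to $v$ by a chain of distinct open faces, in which consecutive faces are connected either in $\Omega$ or in $G$. If no pair were remote, each of the fewer than $J_0$ connections in $G$ could be made within $B_n$, or with at most $n/(2J_0)$ edges. All other edges needed to connect $u$ to $v$ lie in $B_{2\rho}$. This contradicts $\mathsf E_n$ and proves the claim. Together with \eqref{split} and \eqref{half}, it proves (c).

On $\mathsf O$, select a remote pair $(\theta,\theta')$ by a fixed rule. Let $\mathsf F$ be the event that $\mathsf O$ occurs and that, by open paths in $\Omega$,
\begin{itemize}
\item $u$ is connected to $\theta$, and $v$ is connected to $\theta'$;
\item no two distinct open faces are connected.
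\end{itemize}
On $\mathsf F$ there is an open path from $u$ to $v$, and every such path projects to a path from $\theta$ to $\theta'$ in $G$. This gives (b), and (a) is clear.

\textbf{Step 4: Gluing.}
Condition on a configuration outside $\Omega$ for which $\mathsf O$ occurs. Require $e_0$ to be closed and $i$ to be open. Require four well-separated arms in each of three disjoint regions: from $e_0$ to distance $r/10$, from $i$ to distance $r/10$, and across $B_{\rho/2}\setminus B_{3r}$. This has probability at least $c\pi_4(r)\pi_4(\rho)$. Now make the following connections.

Inside $B_{3r}$, join the arm from $u$ to one open arm of $i$. Join the other open arm of $i$ and the arm from $v$ to the two open arms of the annulus. Together with $e_0$, the resulting open paths cut $B_{\rho/2}$ into two parts. Each part contains one closed arm from each of the three regions. Join these three arms inside $B_{3r}$, so that $\mathsf Z_i$ occurs.

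Next, extend the open paths from $u$ and $v$ to $\theta$ and $\theta'$. On each side of them, join the closed arm to all closed faces on that side. To reach a face, use a corridor that leaves $B_\rho$ between the endpoints of the face and turns around its first endpoint, at distance between $\tau\rho/8$ and $\tau\rho/4$. Any crossing of this corridor meets the face, and we need the crossing only until then.

All closed faces are now connected to one another in $\Omega$, by way of $e_0^\star$. Therefore no two open faces are connected, and $\mathsf F$ occurs. We have used a bounded number of corridors of bounded aspect ratio, and the open and closed corridors can be taken disjoint. The connections thus cost a constant factor, which proves (d).
\end{proof}

\subsection{Pivotal edges without cheap detours}
Keep the notation of Lemma~\ref{regular}. For $\lambda\in(0,1)$, let $\PP_r$ be the set of open edges $i\in Q_r$ such that every $(\lambda s_r)$-open path from $u$ to $v$ uses $i$.

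\begin{lemma}\label{pivotal}
There are absolute constants $\lambda,c,C>0$ such that for all large $n$, we have $\P(\mathsf F)\ge c\mu$ and
\[
\P\big(|\PP_r|\ge c/s_r\ \big|\ \mathsf F\big)\ge c\qquad\text{whenever $C\le r\le\rho/100$.}
\]
\end{lemma}

\begin{proof}
Write $\sigma=\lambda s_r$. On $\mathsf F$, the edge $e_0$ has arms to distance $\rho$. If moreover every open path from $u$ to $v$ uses $i\in Q_r$, then $i$ has arms to distance $r/2$. This is the case on $\mathsf Z_i$, and also when $i\in\PP_r$.

\emph{First moment.} Suppose $\mathsf F\cap\mathsf Z_i$ occurs but $i\notin\PP_r$. Let $\Gamma$ be the dual circuit from $\mathsf Z_i$; it separates $u$ from $v$. Start from the graph of all $\sigma$-open edges that do not cross $\Gamma$. Add the remaining $\sigma$-open edges other than $i$, one at a time. Eventually some edge $f$ connects $u$ to $v$. It crosses $\Gamma$, so $0<S_f\le\sigma$.

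Let $d$ be the distance from $f$ to the nearer of $e_0$ and $i$. Just before $f$ is added, its endpoints lie in the distinct clusters of $u$ and $v$. At that time all present edges are $\sigma$-open, and all absent edges other than $i$ are closed. Hence $f$ has $\sigma$-arms to distance $d/3$.

Suppose that $d\le r/100$ and $f$ is nearer to $e_0$. Then the following events occur, and they depend on disjoint sets of edges:
\begin{itemize}
\item $0<S_f\le\sigma$, and $f$ has $\sigma$-arms to distance $d/3$;
\item $i$ has arms to distance $r/10$;
\item $\mathsf A^0(1,d/3)$, $\mathsf A^0(2d,r/10)$, $\mathsf A^0(4r,\rho)$ and $\mathsf O$.
\end{itemize}
(If $d<10$, omit the arms to distance $d/3$ and replace $2d$ by $20$.) By Proposition~\ref{facts}\ref{f:qm} and \ref{f:mixed}, their joint probability is at most $C\sigma\pi_4(d)\pi_4(r)\mu$. If $f$ is nearer to $i$, exchange the roles of $e_0$ and $i$ at distances below $r/10$. If $d>r/100$, use boxes of radius $r/300$ around the three edges. The same bound results in both cases.

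Summing over $f$, and using \eqref{ratio} and Proposition~\ref{facts}\ref{f:kesten}, we find
\[
\P(\mathsf F\cap\mathsf Z_i,\ i\notin\PP_r)\le C\lambda s_r\,r^2\pi_4(r)\cdot\pi_4(r)\mu\le C\lambda\pi_4(r)\mu .
\]
For small $\lambda$, this is at most half of the lower bound in Lemma~\ref{regular}(d). Therefore
\begin{equation}\label{first}
\E\big[|\PP_r|;\mathsf F\big]\ge cr^2\pi_4(r)\mu .
\end{equation}

\emph{Second moment.} Let $i,j\in Q_r$ be at distance $d$. On $\mathsf F\cap\{i,j\in\PP_r\}$, each of $i$ and $j$ has arms to distance $d/3$, and four arms cross the annulus of radii $2d$ and $r/2$ around $i$. In addition, $\mathsf A^0(1,r/10)$, $\mathsf A^0(4r,\rho)$ and $\mathsf O$ occur. By independence the probability is at most $C\pi_4(d)\pi_4(r)\mu$. So \eqref{ratio} gives
\begin{equation}\label{second}
\E\big[|\PP_r|^2;\mathsf F\big]\le C\big(r^2\pi_4(r)\big)^2\mu .
\end{equation}
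By \eqref{first}, \eqref{second} and Cauchy--Schwarz, $\P(\mathsf F)\ge c\mu$. Also $\P(\mathsf F)\le\mu$, by Lemma~\ref{regular}(a),(b). Since $r^2\pi_4(r)\asymp1/s_r$, the Paley--Zygmund inequality under $\P(\,\cdot\mid\mathsf F)$ completes the proof.
\end{proof}

\subsection{Inserting closed edges}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $K$ be as in \eqref{decay}. By \eqref{ratio}, we can fix an integer $M\ge2$ such that $s_{Mr}\le s_r/K$ for all $r$. Set $r_j=M^j$ and $\sigma_j=\lambda s_{r_j}$. Let $I$ be the set of $j\ge j_0$ with $r_j\le\rho/100$, where $j_0$ is a large constant. Then $|I|\ge c\log n$, and the sets $Q_{r_j}$ are disjoint. For $j\in I$,
\begin{equation}\label{geom}
w(\sigma_{j+1})\le w(\sigma_j)/3\qquad\text{and}\qquad\sigma_{j+1}\ge cs_{r_j}.
\end{equation}

Consider the sets $D$ formed by choosing at most one edge from each $Q_{r_j}$, $j\in I$. For $i\in D$, let $j(i)$ be the corresponding index. Let $\mathsf Y_D$ be the event that, after the labels on $D$ are replaced by $0$, the event $\mathsf F$ occurs and $i\in\PP_{r_{j(i)}}$ for every $i\in D$. This event depends only on the labels outside $D$. Put
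\[
\mathsf Y'_D=\mathsf Y_D\cap\{0<S_i\le\sigma_{j(i)+1}\text{ for all $i\in D$}\}.
\]

On $\mathsf Y'_D$, a $D$-path from $u$ to $v$ exists, and $c_i(D)\ge\sigma_{j(i)}$. Condition \eqref{cert} holds with $b_i=\sigma_{j(i)}$, because \eqref{geom} gives
\[
\sum_{l\in I,\ l\ge j}w(\sigma_{l+1})\le\tfrac12w(\sigma_j).
\]
By Lemma~\ref{certificate}, the geodesics are exactly the $D$-paths. This has two consequences. First, $D$ is the set of closed edges of every geodesic, so the events $\mathsf Y_D'$ are pairwise disjoint. Second, since $\mathsf F\subseteq\mathsf E_{cn}$, each of these events implies $\RR>cn$ in the radius case and $\NN>cn$ in the length case.

An edge has label $0$ with probability $\frac12$, and label in $(0,\sigma]$ with probability $\sigma$. Hence
\begin{align*}
\sum_D\P(\mathsf Y'_D)
&=\sum_D\P\big(\mathsf F,\ i\in\PP_{r_{j(i)}}\text{ for all }i\in D\big)\prod_{i\in D}2\sigma_{j(i)+1}\\
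&=\E\Big[\prod_{j\in I}\big(1+2\sigma_{j+1}|\PP_{r_j}|\big);\,\mathsf F\Big]\\
&\ge\P(\mathsf F)\exp\Big(\sum_{j\in I}\E\big[\log(1+2\sigma_{j+1}|\PP_{r_j}|)\,\big|\,\mathsf F\big]\Big),
\end{align*}
where the last step is Jensen's inequality. By Lemma~\ref{pivotal} and \eqref{geom}, each term in the exponent is at least a positive constant. Moreover $\P(\mathsf F)\ge c\mu\ge c\P(\mathsf E_n)$. So the sum is at least $cn^\delta\P(\mathsf E_n)$ for some $\delta>0$.

In the length case this is \eqref{main_len}. In the radius case it gives \eqref{main_rad}, by Theorem~\ref{thmDHS} and $\pi_4(cn)\asymp\pi_4(n)$. The last assertion follows from the formula $\alpha(F)=\liminf_n\,(-\log\P_F(\NN>n))/\log n$.
\end{proof}

\section{Proofs for power laws of small index}\label{sec:two}
This section proves Theorem~\ref{thm2}. We first find many neighbors that are far apart in the minimal spanning tree. We then show that the closed edges of the tree path are used by the geodesic with a probability that is not too small. The distribution $F$ plays no role until Section~\ref{sec:finish}.

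\subsection{The minimal spanning tree}
We work on the almost sure event that the positive labels are distinct and every box is enclosed by an open circuit. Let $H$ be the graph consisting of all open edges, together with each closed edge $i$ whose endpoints are not joined by a path with labels less than $S_i$. Thus $H$ is the minimal spanning tree with all open edges added. It has two basic properties.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} The endpoints of any edge $f\notin H$ are joined by a path in $H$ with labels less than $S_f$. In particular, $H$ is connected.
\item\label{H2} No closed edge of $H$ lies on a circuit of $H$.
\end{enumerate}
For \ref{H1}, take an open circuit enclosing $f$. Paths that leave this circuit can be rerouted along it, so we may use induction on the finitely many labels inside. For \ref{H2}, consider the largest label on the circuit.

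By \ref{H2}, all paths in $H$ between the endpoints of an edge $e$ have the same set $D(e)$ of closed edges. Below, $D$-paths and thresholds refer to the endpoints of $e$.

\begin{lemma}\label{tree}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each finite set $D$, the event $\{D(e)=D\}$ is almost surely equal to the event that a $D$-path exists and $0<S_i<c_i(D)$ for all $i\in D$. Consequently, given $D(e)=D$ and the labels outside $D$, the labels $(S_i)_{i\in D}$ are independent, and $S_i$ is uniform on $(0,c_i(D))$.
\item For each $i\in D(e)$, there is a dual circuit through $i^\star$ and $e^\star$ on which every edge other than $i^\star$ has label at least $c_i(D(e))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $D(e)=D$ and $i\in D$. Deleting $i$ splits $H$ into two components. One of them is finite, because an open circuit encloses $i$. So the duals of the edges between the components form a circuit, which contains $i^\star$ and $e^\star$.

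Let $f\ne i$ be an edge between the components. Then $f\notin H$, and the path given by \ref{H1} must use $i$. Hence $S_f>S_i$. Every path between the endpoints of $e$ that avoids $i$ uses some such $f$, so $c_i(D)\ge S_i$. Equality has probability zero, since $c_i(D)$ is independent of $S_i$. Furthermore, $f$ and the path from \ref{H1} form an $S_f$-open circuit through $i$. It provides a detour around $i$, so $c_i(D)\le S_f$. This proves (b) and one inclusion in (a).

Conversely, suppose a $D$-path exists and $0<S_i<c_i(D)$ for all $i\in D$. If some $i\in D$ were not in $H$, it would have an $S_i$-open detour, giving $c_i(D)\le S_i$. Thus $D\subseteq H$, and the $D$-path lies in $H$. It contains all of $D$ because the thresholds are positive. Hence $D(e)=D$.
\end{proof}

\subsection{Spacing of the thresholds}
Fix integers $M\ge50$, $N\ge100$ and $m\ge1$. In this section, let $r_j=NM^j$ for $j\ge0$, and $\sigma_j=s_{M^{j-1}}$ for $j\ge1$.

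\begin{definition}
For $j\ge1$ and $x\in r_j\Z^2$, the pair $(j,x)$ is \emph{good} if both of the following hold.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} No $\sigma_j$-closed dual path in $B_{10r_j}(x)$ has diameter at least $r_{j-1}$.
\item\label{G2} At most $m$ edges $i$ of $B_{10r_j}(x)$ have both $0<S_i\le\sigma_j$ and $\sigma_j$-arms to distance $M^{j-1}$. Each such edge satisfies $S_i>\sigma_j/m$.
\end{enumerate}
An edge $e$ is \emph{$n$-regular} if for each $j\in\{1,\dots,n\}$, there is a good pair $(j,x_j)$ with $e\subseteq B_{4r_j}(x_j)$.
\end{definition}

By Proposition~\ref{facts}\ref{f:exp} and a union bound over $CM^2$ rectangles, \ref{G1} fails with probability at most $CM^2e^{-cN}$. By Proposition~\ref{facts}\ref{f:kesten} and \ref{f:mixed}, the expected number of edges counted in \ref{G2} is at most
\[
Cr_j^2\sigma_j\pi_4(M^{j-1})\le CN^2M^2 .
\]
The expected number with $S_i\le\sigma_j/m$ is smaller by a factor of $m$. So \ref{G2} fails with probability at most $CN^2M^2/m$. Given $M$ and $\delta>0$, we can therefore choose $N$ and then $m$ so that
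\begin{equation}\label{goodprob}
\P\big((j,x)\text{ is not good}\big)\le\delta\qquad\text{for all $(j,x)$.}
\end{equation}

\begin{lemma}\label{sparse}
There is $m_1=m_1(M,N,m)\ge1$ such that the following holds for all $n\ge1$. Suppose $e$ is $n$-regular, and every edge of $D(e)$ is within distance $3r_n$ of $e$. Then
\begin{equation}\label{sparse_eq}
|D(e)|\le m_1n\quad\text{and}\quad\big|\{i\in D(e):\ s/2<c_i(D(e))\le s\}\big|\le m_1\ \text{ for all $s>0$.}
\end{equation}
\end{lemma}

\begin{proof}
Write $c_i=c_i(D(e))$, and fix $1\le j\le n$. Suppose $i\in D(e)$ is at distance between $2r_{j-1}$ and $4r_j$ from $e$. The circuit in Lemma~\ref{tree}(b) contains a path in $B_{10r_j}(x_j)$ that avoids $i^\star$ and has diameter at least $r_{j-1}$. By \ref{G1}, some label on this path is at most $\sigma_j$. Hence
\begin{equation}\label{upperc}
S_i<c_i\le\sigma_j .
\end{equation}

Now suppose that the distance from $i$ to $e$ is in $(3r_{j-1},3r_j]$. Take a path in $H$ between the endpoints of $e$; it passes through $i$. By \eqref{upperc}, its edges within distance $r_{j-1}/2$ of $i$ are $\sigma_j$-open. The dual circuit through $i^\star$ is closed and crosses this path only at $i$. So $i$ has $\sigma_j$-arms to distance $M^{j-1}$. By \ref{G2}, there are at most $m$ such edges $i$, and each has $c_i\in(\sigma_j/m,\sigma_j]$.

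By \eqref{ratio}, an interval $(s/2,s]$ meets a bounded number of the intervals $(\sigma_j/m,\sigma_j]$. The remaining edges of $D(e)$ are within distance $3r_0$ of $e$, so there are at most $CN^2$ of them. Both bounds follow.
\end{proof}

\subsection{Regular edges on dual paths}\label{sec:many}
The dual paths we need depend on the labels. We therefore show that, with high probability, \emph{every} long dual path crosses many regular edges.

Define \emph{spoiled} pairs recursively. No pair $(0,x)$ is spoiled. For $j\ge1$, the pair $(j,x)$ is spoiled if it is not good, or if there are spoiled pairs $(j-1,y)$ and $(j-1,y')$ with $y,y'\in B_{5r_j}(x)$ and $\|y-y'\|_\infty>40r_{j-1}$.

By induction, whether $(j,x)$ is spoiled depends only on the labels in $B_{20r_j}(x)$. Its probability $q_j$ therefore satisfies $q_j\le\delta+(11M)^4q_{j-1}^2$. If $4(11M)^4\delta\le1$, another induction gives
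\begin{equation}\label{spoiled}
q_j\le2\delta\qquad\text{for all $j$.}
\end{equation}
Say that a dual path \emph{traverses} $(j,x)$ if, as a curve, it meets both $B_{r_j}(x)$ and $\partial B_{3r_j}(x)$.

\begin{lemma}\label{count}
Suppose $(j,x)$ is not spoiled and is traversed by a dual path $\zeta$. Then $\zeta$ crosses at least $(M/10)^j$ edges of $B_{4r_j}(x)$ that are $j$-regular.
\end{lemma}

\begin{proof}
The case $j=0$ is trivial, so let $j\ge1$. For $0\le l\le M/5$, choose a point of $\zeta$ at distance $r_j+10lr_{j-1}$ from $x$. Let $y_l$ be a nearest point of $r_{j-1}\Z^2$. Then $\|y_l-y_{l'}\|_\infty\ge(10|l-l'|-1)r_{j-1}$. The boxes $B_{4r_{j-1}}(y_l)$ are disjoint and contained in $B_{4r_j}(x)$, and $\zeta$ traverses every pair $(j-1,y_l)$.

Since $(j,x)$ is not spoiled, at most five of these pairs are spoiled. At least $M/5-5\ge M/10$ remain. By induction, each supplies $(M/10)^{j-1}$ edges that are $(j-1)$-regular. These edges are $j$-regular because $(j,x)$ is good.
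\end{proof}

Let $\mathsf G_n(e)$ be the event that \eqref{sparse_eq} holds with $n+1$ in place of $n$, and that every $D(e)$-path reaches distance greater than $r_n$ from $e$. Its probability does not depend on $e$.

\begin{proposition}\label{farapart}
For every $M\ge50$, the integers $N$ and $m$ can be chosen so that, for some $c>0$,
\[
\P(\mathsf G_n(e))\ge c(10M)^{-n}\qquad\text{for all $n\ge1$.}
\]
\end{proposition}

\begin{proof}
Write $r=r_n$. Consider the event that all of the following exist:
\begin{itemize}
\item open left-right crossings of $[-3r,8r]\times[r/2,r]$ and of $[-3r,8r]\times[-r,-r/2]$;
\item an open circuit in $B_{8r}\setminus B_{7r}$ enclosing the origin;
\item a closed dual left-right crossing of $[-6r,6r]\times[-r/4,r/4]$.
\end{itemize}
By RSW, FKG and independence, its probability is at least an absolute constant $c_0>0$. Choose $\delta\le c_0/6$ with $4(11M)^4\delta\le1$, and then choose $N$ and $m$ so that \eqref{goodprob} holds. By \eqref{spoiled}, with probability at least $c_0/2$ the above event occurs, $(n,0)$ is not spoiled, and $(n+1,0)$ is good. Assume all of this.

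The two open crossings contain left-right crossings $\gamma^+$ and $\gamma^-$ of $W=[-3r,3r]\times[-r,r]$. They belong to the same open cluster, so by \ref{H2} every path in $H$ between them is open. No open path joins them within $B_{5r}$. Thus the component $V$ of $\gamma^+$ in $H\cap B_{5r}$ is disjoint from $\gamma^-$.

Every top-bottom crossing of $W$ meets both $\gamma^+$ and $\gamma^-$, so it contains an edge with exactly one endpoint in $V$. By planar duality, $W$ has a dual left-right crossing $\zeta$ that crosses only such edges. This path traverses $(n,0)$. By Lemma~\ref{count}, it crosses at least $(M/10)^n$ edges $e$ of $W$ that are $n$-regular.

For each such $e$, every path in $H$ between its endpoints leaves $B_{5r}$. Rerouting along the open circuit shows that $D(e)\subseteq B_{8r}$. Also, $e$ is $(n+1)$-regular because $(n+1,0)$ is good. By Lemma~\ref{sparse}, $\mathsf G_n(e)$ occurs. Summing over the edges of $W$ gives
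\[
Cr_n^2\,\P(\mathsf G_n(e))\ge\tfrac12c_0(M/10)^n .\qedhere
\]
\end{proof}

\subsection{From the tree to the geodesic}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm2}\textup{(a)}]
Choose $M\ge50$ with $M^\eps\ge20$. Take $N$ and $m$ from Proposition~\ref{farapart}, and $m_1$ from Lemma~\ref{sparse}. Choose $a_0\le1$ so that $(8m_1)^{a_0m_1}\le2$. All of these numbers depend only on $\eps$.

Let $F$ have index $a\le a_0$, and fix $h\in(0,\frac12)$ such that $w(s)=(s/\kappa)^{1/a}$ for $s\le h$. Condition on $D=D(e_0)$ and on the labels outside $D$. This determines the thresholds $c_i=c_i(D)$ and the event $\mathsf G_n(e_0)$. Suppose that this event occurs. By \eqref{sparse_eq}, at most $m_2=m_1\lceil\log_2(1/h)\rceil$ thresholds exceed $h$. Consider the requirement
\begin{equation}\label{lower}
S_i\le(8m_1)^{-a}c_i\ \text{ if $c_i\le h$},\qquad S_i\le h/(2m_2)\ \text{ if $c_i>h$}.
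\end{equation}
By Lemma~\ref{tree}(a), its conditional probability is at least
\[
(8m_1)^{-am_1(n+1)}\big(h/(2m_2)\big)^{m_2}\ge c2^{-n}.
\]

Suppose \eqref{lower} holds. For $s\le h$, group the thresholds into the intervals $(2^{-l-1}s,2^{-l}s]$. By \eqref{sparse_eq},
\[
\sum_{j:\,c_j\le s}t_j\le\frac1{8m_1}\sum_{l\ge0}m_12^{-l/a}w(s)\le\tfrac14w(s).
\]
The edges with $c_i>h$ have total weight at most $\frac12w(h)$, since $a\le1$. Thus \eqref{cert} holds with $b_i=c_i$, and by Lemma~\ref{certificate} the geodesics are exactly the $D$-paths.

Together with Proposition~\ref{farapart}, this shows that with probability at least $c(20M)^{-n}\ge cr_n^{-1-\eps}$,
\begin{equation}\label{outcome}
\begin{gathered}
T(u,v)<w(h),\qquad\RR>r_n,\\
\text{and every geodesic from $u$ to $v$ has at most $m_1(n+1)$ closed edges.}
\end{gathered}
\end{equation}
Since $r_{n+1}=Mr_n$, part (a) follows.
\end{proof}

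\begin{proof}[Proof of Theorem~\ref{thm2}\textup{(b)}]
Let $\beta>1$ be the constant in Theorem~\ref{thmDT} for Bernoulli weights. Choose $\eps>0$ and $q<1$ with $q\beta>1+\eps$. Let $a_1$ be the value of $a_0$ in part (a) for this $\eps$.

Write $r=r_n$. On the event \eqref{outcome}, every geodesic contains an open path in $B_r$ whose endpoints are at distance at least $cr/\log r$. An open path is a geodesic for Bernoulli weights. By Theorem~\ref{thmDT} and a union bound over the endpoints, every such path has at least $k_r=c(r/\log r)^\beta$ edges, except on an event of probability at most $C\exp(-r^{c})$. So for large $n$,
\begin{equation}\label{longtail}
\P_F\big(\NN\ge k_r,\ T(u,v)<w(h)\big)\ge cr^{-1-\eps}.
\end{equation}
As $k_r^qr^{-1-\eps}\to\infty$, this gives $\E_F[\NN^q]=\infty$.

For general $x\ne y$, fix a box $B$ containing $x$, $y$, $u$ and $v$. An \emph{excursion} is a path between distinct vertices $z,z'\in\partial B$ that otherwise lies outside $B$. Let $\mathsf X_{z,z'}(k)$ be the event that there are excursions from $z$ to $z'$ of least passage time, that this time is less than $w(h)$, and that all of them have at least $k$ edges.

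A shortest geodesic from $u$ to $v$ consists of boundedly many excursions and edges of $B$. Each of its excursions has least passage time, and has the fewest edges among those that do. So \eqref{longtail} gives $\P_F(\mathsf X_{z,z'}(ck_r))\ge cr^{-1-\eps}$ for some pair $z,z'$.

By Menger's theorem, $B$ contains two vertex-disjoint paths from $\{x,y\}$ to $\{z,z'\}$. Require them to be open. Require all other edges touching $B$ to be $h$-closed, except for those that leave $B$ from $z$ or $z'$. This has probability bounded below and is independent of $\mathsf X_{z,z'}(ck_r)$. When both occur, every geodesic from $x$ to $y$ consists of the two open paths and an excursion of least passage time. Hence $\P_F(\NN_{x,y}\ge ck_r)\ge cr^{-1-\eps}$, and $\E_F[\NN_{x,y}^{\,q}]=\infty$.
\end{proof}

\section{Proofs for slowly vanishing weights}\label{sec:three}
This section proves Theorem~\ref{thm3}. The lower bound holds for every critical $F$. Indeed, if $u$ and $v$ are joined by an open path but not within $B_n$, then $\RR>n$, so Theorem~\ref{thmDHS} applies. For the upper bound, we show that in most large annuli a geodesic supplies four arms with boundedly many defects.

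\begin{proof}[Proof of the upper bound in Theorem~\ref{thm3}]
It suffices to prove the bound with $7\eps$ in place of $\eps$, for $\eps<\frac12$.

\textbf{Step 1: Cheap circuits.}
Apply Proposition~\ref{facts}\ref{f:rect} to the four $6m\times2m$ rectangles that cover the annulus $\{m\le\|x\|_\infty\le3m\}$. We obtain an integer $k$, depending only on $\eps$, with the following property. For all $m\ge k$, with probability at least $1-4^{-2/\eps}$,
\begin{equation}\label{cheap}
\text{the annulus contains a circuit around $0$ of passage time at most }k\,w(s_{\lfloor m/k\rfloor}).
\end{equation}
Let $N$ be a large integer, to be fixed in terms of $\eps$ alone, with $4^N\ge k$. Set
\[
b=\frac{\eps}{4N},\qquad\ell=\lceil\eps N\rceil,\qquad\rho_j=4^{Nj},\qquad w_j=w(s_{\rho_j}).
\]
For $j\ge1$, let $\mathsf X_j$ be the event that \eqref{cheap} fails for each of $m=2\cdot4^l\rho_j$, $0\le l<\ell$. These annuli are disjoint and lie in $B_{4^{\ell+1}\rho_j}\setminus B_{\rho_j}$. Hence
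\begin{equation}\label{X}
\P(\mathsf X_j)\le4^{-2N}\le C\pi_4(\rho_j,\rho_{j+1}).
\end{equation}
Outside $\mathsf X_j$, one of them contains a circuit around $0$ of passage time at most $kw_{j-1}$.

\textbf{Step 2: Most scales are flat.}
Call $j\ge1$ \emph{flat} if $w_{j-1}\le2w_{j+1}$. By \eqref{ratio} and the hypothesis on $w$, we have $w_J\ge c\rho_J^{-b}$. Therefore
\[
\prod_{j=1}^{J-1}\frac{w_{j-1}}{w_{j+1}}=\frac{w_0w_1}{w_{J-1}w_J}\le C\rho_J^{2b}=C2^{\eps J}.
\]
Every factor is at least $1$. So at most $\eps J+C_F$ of the indices $1,\dots,J-1$ are not flat, where $C_F$ does not depend on $J$.

\textbf{Step 3: Four arms at flat scales.}
Suppose $\RR>\rho_J$, and let $\gamma$ be a geodesic from $u$ to $v$. Any path from $u$ to $v$ made of open edges and edges of $\gamma$ is also a geodesic, so it leaves $B_{\rho_J}$. Thus, in the subgraph of $B_{\rho_J}$ formed by these edges, the initial and final segments of $\gamma$ lie in distinct components. By duality, two closed dual paths run from $e_0^\star$ to $\partial B_{\rho_J}$, alternating with these segments and not crossing $\gamma$.

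Let $j<J$ be flat, and suppose $\mathsf X_j$ does not occur. Between its first and last visits to the cheap circuit, $\gamma$ has passage time at most $kw_{j-1}\le2kw_{j+1}$. This part of $\gamma$ includes all of its edges outside $B_{4^{\ell+1}\rho_j}$. Consequently, at most $2k$ of those edges are $s_{\rho_{j+1}}$-closed.

Divide $B_{\rho_{j+1}}\setminus B_{4^{\ell+1}\rho_j}$ into concentric annuli of ratio $4$. Let $\mathsf Y_j$ be the event that at most $2k$ of them can be removed so that $\mathsf A^{s_{\rho_{j+1}}}(r,R)$ occurs for each maximal remaining annulus $B_R\setminus B_r$. We have shown that
\begin{equation}\label{inclusion}
\{\RR>\rho_J\}\subseteq\bigcap_{j<J,\ j\text{ flat}}(\mathsf X_j\cup\mathsf Y_j).
\end{equation}
There are at most $(N+1)^{2k}$ ways to remove the annuli, and at most $2k+1$ maximal annuli remain. By Proposition~\ref{facts}\ref{f:qm} and \ref{f:mixed}, for a constant $C_k$ depending only on $k$,
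\[
\P(\mathsf Y_j)\le C_k(N+1)^{2k}\pi_4(4^{\ell+1}\rho_j,\rho_{j+1})\le C_k(N+1)^{2k}4^{2\eps N}\pi_4(\rho_j,\rho_{j+1}).
\]

\textbf{Step 4: Multiplying the bounds.}
By the last display, \eqref{X} and Proposition~\ref{facts}\ref{f:qm}, we can fix $N$ so large that for all $j\ge1$ and $J\ge2$,
\begin{gather*}
\P(\mathsf X_j\cup\mathsf Y_j)\le4^{3\eps N}\pi_4(\rho_j,\rho_{j+1}),\qquad
1\le4^{3N}\pi_4(\rho_j,\rho_{j+1}),\\
\prod_{j=1}^{J-1}\pi_4(\rho_j,\rho_{j+1})\le4^{\eps NJ}\pi_4(\rho_1,\rho_J).
\end{gather*}
This choice does not depend on $F$, and so neither does $b$.

The events in \eqref{inclusion} depend on disjoint sets of edges. Use the first bound for the flat indices and the second for the others. By Step 2,
\[
\P_F(\RR>\rho_J)\le4^{3\eps NJ}\cdot4^{3N(\eps J+C_F)}\cdot4^{\eps NJ}\,\pi_4(\rho_1,\rho_J)\le C\rho_J^{7\eps}\pi_4(\rho_J).
\]
Since $\rho_{J+1}/\rho_J$ is constant, the bound extends to all $n$ after increasing $C$.
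\end{proof}

\end{document}
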